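# LWQM: A Live-Width Approach for Provably Accelerating Optimal Qubit Mapping

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimal qubit mapping asks for an executable version of a quantum circuit that has minimum depth and, at that depth, the fewest swap gates. Better encodings and learned predictions have reduced measured solving times. On general hardware, however, the known guarantees still pay for all placements of $n$ logical qubits on $N$ physical qubits, about $N^n$ in number. We propose a deterministic exact algorithm, live-width qubit mapping (LWQM), that avoids this factor. A qubit is *live* between its first and last two-qubit gates. LWQM records the positions of live qubits only, and compresses everything else by linear algebra. Suppose that at most $w$ qubits can be live at once, and that wires begin and end with boundedly many one-qubit gates. Then LWQM finds the optimal mapping on any coupling graph in time $2^{O(n)}(ND)^w$ times a polynomial, where $D$ is the input depth. Under the Exponential Time Hypothesis (ETH), neither exponent can be made sublinear. All results are proved, and no experiments are reported.

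**Highlights**

- For bounded live width, the worst-case guarantee for optimal mapping improves from $N^{\Theta(n)}$ to $2^{O(n)}$ times a polynomial.
- The number of inserted swaps and the mapped depth do not enter the exponent.
- The dependence on $n$ and on $w$ is optimal under ETH, up to constants in the exponents.

## 1. Introduction

A quantum program can run on a superconducting processor only after each two-qubit gate has been brought onto a pair of coupled qubits. Qubit mapping does this by choosing an initial placement and inserting swap gates. Heuristics such as SABRE [2] are fast but do not guarantee optimality. Exact methods do, and they fall into two classes.

Solver-based methods encode the problem as constraints. Tan and Cong introduced a space-time encoding [3], and OLSQ2 [4] made it more compact. MLQM, by Sun et al. [1], predicts the optimal depth and swap count to skip solver calls, and measures an average speed-up of 1.79 over OLSQ2. Larger measured gains have come from SAT encodings for swap count [5] and for depth [6]. Richter et al. [7] treat fixed gate layers by constraint programming.

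Search-based methods explore partial mappings directly. They include A* for depth [8] and branch-and-bound [9]. The recent solver POQitA [10] certifies more swap-optimal instances than the SAT approach in its authors' tests. For swap count, Zhu et al. [11] gave an exact algorithm with running time $(Nm)^{O(n)}$ for $m$ gates, and proved W[1]-hardness in $n$. Ito et al. [12] gave an algorithm for paths that is fixed-parameter tractable in the number of two-qubit gates.

To our knowledge, no published guarantee for general coupling graphs avoids the $N!/(N-n)!$ placements, even for very simple circuits. Predicting the optimum does not remove this difficulty, because the solver must still refute the bound just below it.

In this work, we show that the exponent of $N$ need only count the qubits that are live at the same time. The main contributions are as follows.

1. LWQM solves exactly the problem of OLSQ2 and MLQM in time $(b+2)^{O(n)}(ND)^w$ times a polynomial (Theorem 1). Here $b$ is the longest run of one-qubit gates at either end of a wire. For bounded $w$ and $b$, the problem is therefore fixed-parameter tractable in $n$.
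2. For swap count alone, at most $2^n$ partial mappings are needed for each state of the live qubits, whatever the device size (Theorem 2).
3. ETH lower bounds match the dependence on $n$ and $w$ (Theorem 3).

Several ingredients come from earlier work. The pruning is the method of representative families [13, 14], in the rank-based form of [15], with a resultant argument in the style of Blokhuis [16]. The closest algorithmic result is the $2^{O(n)}N^{O(\text{treewidth})}$ bound for subgraph isomorphism [17], which corresponds to mapping with no swaps. Placing a qubit only at its first gate appears in [9, 10], and qubit lifetimes are used in wire recycling [18]. What is new is that arbitrarily many parallel, timed swaps still leave a past and a future that interact through sets of size $O(n)$ (Lemmas 2 and 3).

## 2. Background

### 2.1. Qubit mapping

We use the model of [1, 4]. The circuit has $n$ logical qubits and $m$ gates, each on one or two qubits. The *wire* of a qubit is its sequence of gates, which we assume is nonempty. Let $D$ be the length of the longest dependency chain. The coupling graph $(P,E)$ is connected, with $N=|P|\ge n$.

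A gate takes one time step. A swap takes a fixed number $\sigma\ge1$ of steps, usually 3. A *mapping of depth at most $T$* places the logical qubits injectively and schedules gates and swaps in steps $1,\dots,T$, subject to three rules.

1. The gates of each wire run in order, at the current position of its qubit. Two-qubit gates run on edges.
2. A swap occupies both ends of an edge and exchanges their contents. Either end may hold no logical qubit.
3. No physical qubit is occupied twice in one step.

The *cost* of a mapping is its number of swaps. More generally, a swap may have a positive integer cost and a two-qubit gate a nonnegative integer cost, both depending on the edge. This covers additive noise models.

An *optimal* mapping has the minimum depth $T^*$ and, at that depth, minimum cost. Routing one gate at a time shows that $D\le T^*\le m(\sigma N+1)$. We write $L$ for the input length.

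### 2.2. Live width

The *core* of a wire runs from its first two-qubit gate to its last, inclusive. If the wire has no two-qubit gate, its core is its first gate. Let $h_q$ and $f_q$ count the gates of qubit $q$ before and after its core, and let $b$ be the largest of these numbers.

A *cut* is a set of core gates that meets every core in an initial segment. A qubit is *fresh* if this segment is empty, *finished* if it is the whole core, and *live* otherwise.

Let $\mathrm{early}(g)$ be the length of the longest chain ending at gate $g$. Let $\mathrm{late}_T(g)$ be $T+1$ minus the length of the longest chain starting at $g$. Every mapping of depth at most $T$ runs $g$ between these two steps.

A cut is *admissible at step $t\in[1,T]$* if it contains every core gate with $\mathrm{late}_T(g)<t$ and no gate with $\mathrm{early}(g)>t$. Let $w_T$ be the largest number of live qubits in an admissible cut, and $w_\infty$ the largest number in any cut. Then $w_T$ is nondecreasing in $T$, and $w_T\le w_\infty\le n$. The **live width** is $w=w_{T^*}$.

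For example, the CNOT chain that prepares a GHZ state has $w_\infty=1$ for every $n\ge3$. So does the CNOT star of a Bernstein–Vazirani or Deutsch–Jozsa circuit. A sequential circuit in which $k$ memory qubits interact with one new qubit after another has $w_\infty\le k+1$, if its two-qubit gates are totally ordered by dependency. Its number of gates is unrestricted.

## 3. Approach

### 3.1. Motivation

Narrow circuits are among the expensive ones for current exact methods. The four large test circuits of MLQM are GHZ, cat and Bernstein–Vazirani circuits, whose standard forms have live width 1. The other four have at most six qubits. MLQM's longest run, 32,904 seconds, is on a 14-qubit Bernstein–Vazirani circuit [1]. The two instances that POQitA certifies only with 256 processes are Deutsch–Jozsa circuits [10].

The identities of fresh and finished qubits should not matter to the search. Their positions do matter, because a finished qubit cannot be reused, and there are still $\binom{N}{\Theta(n)}$ sets of positions. In addition, swaps keep moving these qubits and take time away from their one-qubit gates. We will express all these effects as disjointness conditions between small sets.

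Throughout this section, a depth bound $T\ge D$ is fixed.

### 3.2. Construction of plans

An *operation* is either a swap on an edge, or a core gate with a physical qubit for each of its logical qubits (adjacent ones, if there are two). Each operation has a start time and lies within steps $1,\dots,T$.

Given a sequence of operations, put one *token* on every physical qubit and read the sequence from left to right. An operation acts on the tokens currently at its physical qubits, and a swap then exchanges them. The *record* of a token is the subsequence of operations acting on it. The token is *idle* in each step that its record does not occupy.

A **plan** is a sequence of operations with nondecreasing start times that satisfies the following conditions.

- **(P1)** The operations in each record occupy disjoint steps.
- **(P2)** For each $q$, the gates on $q$ form an initial segment of its core, in order, and all use the same token for $q$. Different logical qubits use different tokens.
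- **(P3)** If $q$ is not fresh, its token is idle in at least $h_q$ steps before its first core gate.
- **(P4)** If $q$ is finished, its token is idle in at least $f_q$ steps after its last core gate, up to step $T$.

Every prefix of a plan is a plan. A plan is *complete* if all qubits are finished, and *cheapest* if it is complete and has minimum cost for this $T$.

**Lemma 1.** *Mappings of depth at most $T$ and complete plans can be converted into each other in polynomial time, preserving cost.*

*Proof.* Given a mapping, list its swaps and core gates by start time. The tokens follow the contents of the physical qubits, so (P1) and (P2) hold. The steps in which the remaining gates run witness (P3) and (P4).

Conversely, take a complete plan. Two consecutive operations on one physical qubit act on a common token, namely the one that the first leaves there. By (P1), they do not overlap. Hence no physical qubit is occupied twice in a step, and the physical qubit under an idle token is free. Start each logical qubit at the initial position of its token. Run its non-core gates in the idle steps supplied by (P3) and (P4). ∎

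### 3.3. Features of the past and the future

The *time* $t$ of a plan $X$ is the start time of its last operation, or 1 if $X$ is empty. Its **signature** consists of $t$, its cut, and the positions of its live qubits.

Let $XY$ be a complete plan. For $p\in P$, consider the token that is at $p$ between $X$ and $Y$. Its record in $X$ is the *past record at $p$*, and its record in $Y$ is the *future record at $p$*. The words fresh, live and finished refer to the cut of $X$.

Write $p(q)$ for the position of the token of $q$ between $X$ and $Y$. This position is determined by $Y$ if $q$ is fresh, and by $X$ otherwise.

The following features depend only on $X$.

- $e_p$ is the last step occupied by the past record at $p$, or 0 if that record is empty. Thus $e_p\le t+\sigma-1$.
- $a_p=t-1-\sigma k_p$ if the past record consists of $k_p$ swaps and no gate. In that case $a_p\ge-\sigma$. If the record contains a gate, $a_p=-\infty$.
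- For finished $q$, suppose its last core gate runs at step $\tau$ and is followed by $k$ swaps in its past record. Put
$$y_q=f_q-(t-1-\tau-\sigma k).$$
Since $\tau+\sigma k\le t+\sigma-1$, and by (P4) for $X$, we have
$$y_q\le\min(b+\sigma,\;T-t+1).\tag{1}$$

The following features depend only on $Y$ and $t$.

- $s_p\ge t$ is the first start time in the future record at $p$, or $\infty$ if that record is empty.
- $a'_p=T-t+1-\sigma k'_p\ge0$, where $k'_p$ counts the swaps in the future record at $p$.
- For fresh $q$, suppose its first core gate runs at step $\tau$ and is preceded by $k$ swaps in its future record. Put
$$x_q=\max\{-\sigma,\;h_q-(\tau-t-\sigma k)\}.$$
Those swaps lie in steps $t,\dots,\tau-1$, so $x_q\le b$. Condition (P3) for $XY$ gives $\tau-1-\sigma k\ge h_q$, so $x_q\le t-1$. Thus
$$-\sigma\le x_q\le\min(b,\,t-1).\tag{2}$$

We collect these features in three pairs of sets, with $j$ ranging over integers:

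$$
\begin{aligned}
A_1(X)&=\{(p,e_p):e_p\ge t\},\\
B_1(Y)&=\{(p,j):s_p\le j\le t+\sigma-1\},\\[2pt]
A_2(X)&=\{(p,j):-\sigma\le j\le\min(b,t-1),\ j>a_p\},\\
B_2(Y)&=\{(p(q),x_q):q\text{ fresh}\},\\[2pt]
A_3(X)&=\{(p(q),y_q):q\text{ finished}\},\\
B_3(Y)&=\{(p,j):a'_p<j\le\min(b+\sigma,T-t+1)\}.
\end{aligned}
$$

The first pair detects overlapping operations. The second detects a token that is already used, or has had too little idle time to serve a fresh qubit. The third detects a finished qubit that cannot complete its remaining gates. The sets $A_i$ are defined for every plan, whether or not it can be completed.

**Lemma 2 (exchange).** *Let $XY$ be a complete plan, and let $X'$ be a plan with the same signature as $X$. Then $X'Y$ is a complete plan if and only if $A_i(X')\cap B_i(Y)=\varnothing$ for $i=1,2,3$.*

*Proof.* All past features in this proof are those of $X'$. The start times in $X'Y$ are nondecreasing, and every core gate occurs exactly once. Each record of $X'Y$ is the past record of $X'$ at some $p$, followed by the future record at $p$.

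*First pair.* Both parts of each record satisfy (P1), and past operations start no later than future ones. So (P1) holds exactly when $e_p<s_p$ for all $p$. Since $s_p\ge t$ and $e_p\le t+\sigma-1$, this is equivalent to $A_1\cap B_1=\varnothing$. Assume it from now on.

*Second pair.* Because $XY$ satisfies (P2), the remaining core of each live or fresh qubit $q$ lies in the future record at $p(q)$. These positions are distinct, and no other future record contains a gate. The live qubits have the same positions after $X'$ as after $X$. Hence (P2) holds exactly when, for every fresh $q$, the past record at $p(q)$ contains no gate.

Suppose this is so. For qubits that are not fresh, (P3) is inherited from $X'$. For fresh $q$, with $\tau$ and $k$ as in the definition of $x_q$, the number of idle steps before its first core gate is
$$\tau-1-\sigma(k_{p(q)}+k)=a_{p(q)}+(\tau-t-\sigma k).$$
Since $a_{p(q)}\ge-\sigma$, this is at least $h_q$ exactly when $a_{p(q)}\ge x_q$.

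A past record containing a gate has $a_p=-\infty$. Thus (P2) and (P3) together say that $a_{p(q)}\ge x_q$ for all fresh $q$. By (2), this is equivalent to $A_2\cap B_2=\varnothing$. Assume this too.

*Third pair.* For live and fresh qubits, (P4) concerns only operations of $Y$, so it is inherited from $XY$. For finished $q$, the future record at $p(q)$ contains only swaps. With $\tau$ and $k$ as in the definition of $y_q$, condition (P4) reads
$$T-\tau-\sigma(k+k'_{p(q)})\ge f_q,$$
that is, $a'_{p(q)}\ge y_q$. By (1) for $X'$, these conditions are equivalent to $A_3\cap B_3=\varnothing$. ∎

Swaps may touch every token on the device, so it is not immediate that these sets are small. Put $\kappa=b+\sigma+1$ and $M=3\kappa^2n$, and define
$$(\alpha_1,\beta_1)=(2n,M),\qquad(\alpha_2,\beta_2)=(M,n),\qquad(\alpha_3,\beta_3)=(n,M).$$

**Lemma 3 (sparsity).** *A cheapest plan has at most $nT$ operations. For every splitting $XY$ of it, $|A_i(X)|\le\alpha_i$ and $|B_i(Y)|\le\beta_i$ for $i=1,2,3$.*

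*Proof.* A swap of two tokens that carry no logical qubit can be deleted from the corresponding mapping, which lowers the cost. Hence every operation acts on one of the $n$ tokens that carry logical qubits. By (P1), at most $n$ operations occupy any one step. This gives the length bound.

Each element of $A_1$ comes from an operation occupying step $t$, so $|A_1|\le2n$. At most $\sigma n$ operations start in steps $t,\dots,t+\sigma-1$, so $|B_1|\le2\sigma^2n\le M$. Clearly $|B_2|\le n$ and $|A_3|\le n$.

For the other two sets, put $z=b+\sigma-1$. Consider any collection of swaps of the plan that lie within $R$ consecutive steps. Call a token *heavy* if it takes part in $k\ge1$ of these swaps, with $\sigma k\ge R-z$.

The sum of $\sigma k$ over all tokens is at most $2nR$. Each heavy token contributes at least $\mu=\max(\sigma,R-z)$. Since $R\le\mu+z\le\kappa\mu$, there are at most $2\kappa n$ heavy tokens.

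A position contributes to $A_2$ only if $a_p<\min(b,t-1)$. At most $n$ past records contain a gate. Any other contributing position has $k_p\ge1$ and $\sigma k_p\ge t-b$. Its token is therefore heavy for the swaps of $X$, with $R=t+\sigma-1$. Each position contributes at most $\kappa$ elements, so
$$|A_2|\le\kappa(n+2\kappa n)\le M.$$

For $B_3$, take $R=T-t+1$. A position contributes only if $a'_p<\min(b+\sigma,R)$, which means $k'_p\ge1$ and $\sigma k'_p\ge R-z$. Its token is then heavy for the swaps of $Y$. Since $a'_p\ge0$, it contributes fewer than $\kappa$ elements. Hence $|B_3|\le2\kappa^2n\le M$. ∎

### 3.4. Pruning the search space

The next lemma is a known tool [14, 16]. We include its short proof.

**Lemma 4.** *Let $U$ be a set of nonzero elements of a field. For subsets $A,B\subseteq U$ with $|A|\le\alpha$ and $|B|\le\beta$, there are vectors $u(A)$ and $v(B)$ of dimension $\binom{\alpha+\beta}{\alpha}$ such that*
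$$\langle u(A),v(B)\rangle\ne0\iff A\cap B=\varnothing.$$
*Each entry of $u(A)$ is computable with polynomially many field operations.*

*Proof.* Write $F_A(\xi)=\prod_{a\in A}(\xi-a)=\sum_{j=0}^{\alpha}c_j\xi^j$. Pad $B$ with zeros to a list $\xi_1,\dots,\xi_\beta$. Since $0\notin U$, the product $\prod_kF_A(\xi_k)$ is nonzero exactly when $A\cap B=\varnothing$.

This product is a homogeneous polynomial of degree $\beta$ in $c_0,\dots,c_\alpha$, whose coefficients depend only on $B$. Let $u(A)$ list the values of the $\binom{\alpha+\beta}{\alpha}$ monomials of that degree, and let $v(B)$ list the coefficients. ∎

All six sets of Section 3.3 lie in $P\times\{-T-\kappa,\dots,T+\kappa\}$. Identify this set with distinct nonzero elements of a prime field of polynomial size. Apply Lemma 4 to each pair $(\alpha_i,\beta_i)$, and define
$$u(X)=\bigotimes_{i=1}^3u(A_i(X)),\qquad v(Y)=\bigotimes_{i=1}^3v(B_i(Y)).$$

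The inner product of these vectors is the product of the three inner products. It is therefore nonzero exactly when all three disjointness conditions hold. Their dimension $r$ satisfies
$$r\le\binom{M+2n}{2n}^{3}\le\left(\frac{e(3\kappa^2+2)}{2}\right)^{6n}=\kappa^{O(n)}.\tag{3}$$
This bound does not depend on $N$, $T$ or $m$.

### 3.5. Solving

**Algorithm 1 (LWQM).** For $T=D,D+1,\dots$, do the following.

1. Let $\mathcal T_0$ contain only the empty plan.
2. For $\ell=1,\dots,nT$, build $\mathcal T_\ell$ in three steps.
   - *Extend.* Form every plan obtained by appending one operation to a member of $\mathcal T_{\ell-1}$.
   - *Filter.* Discard $X$ if its cut is not admissible at its time, or if $|A_i(X)|>\alpha_i$ for some $i$.
   - *Prune.* Group the remaining plans by signature, and scan each group by nondecreasing cost. Keep $X$ if $u(X)$ is outside the span of the vectors already kept for that group.
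3. If some table contains a complete plan, convert one of least cost into a mapping and return it.

## 4. Theoretical Results

### 4.1. LWQM versus depth-optimal methods

**Theorem 1.** *On every circuit and every connected coupling graph with $N\ge n$, Algorithm 1 returns a mapping of minimum depth that has minimum cost at that depth. Its time and memory are at most*
$$(b+2)^{O(n)}\,(ND)^{w}\,L^{O(1)}.$$

*Proof.* For $T<T^*$, no complete plan exists, by Lemma 1. Take $T=T^*$, and let $K\le nT$ be the length of some cheapest plan. We show by induction on $\ell\le K$ that $\mathcal T_\ell$ contains a prefix of a cheapest plan of length $K$. The case $\ell=0$ is trivial.

For the inductive step, take a cheapest plan of length $K$ whose first $\ell-1$ operations form a member of $\mathcal T_{\ell-1}$. Write it as $XY$ with $|X|=\ell$. The extension step produces $X$.

If $X$ has time $t$, it contains every core gate that starts before $t$ and none that starts after $t$. Its cut is therefore admissible at $t$. Together with Lemma 3, this shows that $X$ passes the filter.

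By Lemma 3, $v(Y)$ is defined. Lemma 2 with $X'=X$ gives $\langle u(X),v(Y)\rangle\ne0$.

By the pruning rule, $u(X)$ is a linear combination of vectors $u(X')$, where each $X'\in\mathcal T_\ell$ has the signature of $X$ and no greater cost. At least one of them has $\langle u(X'),v(Y)\rangle\ne0$. By Lemma 2, $X'Y$ is a complete plan. It has length $K$ and costs no more than $XY$, so it is cheapest. This completes the induction, and $\ell=K$ proves correctness.

It remains to bound the resources. For $T\le T^*$, an admissible cut has at most $w$ live qubits. It is determined by the status of each qubit and the progress of each live qubit, so there are at most $3^nD^w$ such cuts. The number of signatures is therefore at most $T\,3^n(ND)^w$.

Each table holds at most $r$ plans per signature, and each plan has polynomially many extensions. Computing a vector and reducing it against a stored basis takes $r^2L^{O(1)}$ time. There are polynomially many pairs $(T,\ell)$. The total is
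$$3^n(ND)^w\,r^3\,L^{O(1)}.$$
Since $\sigma$ is fixed, (3) gives the stated bound. ∎

The algorithm needs no prediction and does not need to know $w$. Running steps 1–3 for any $T\ge T^*$ gives the minimum cost at depth at most $T$, with $w_T$ in place of $w$.

The formula solved by OLSQ2 and MLQM has $\Theta(T|E|)$ swap variables in addition to its placement variables. A direct search over labelled states has up to $N!/(N-n)!$ placements for each cut. For bounded $b$, Theorem 1 compares with the latter as follows.

| Regime | Labelled placements | Total time of LWQM |
|---|---|---|
| $w=O(1)$, $N\ge2n$ | $N^{\Theta(n)}$ | $2^{O(n)}L^{O(1)}$ |
| $w=O(1)$, $n=\Theta(\log N)$, $L=N^{O(1)}$ | $N^{\Theta(\log N)}$ | polynomial |
| $w=O(n/\log n)$, $L=n^{O(1)}$ | $2^{\Theta(n\log n)}$ | $2^{O(n)}$ |

### 4.2. LWQM versus swap-optimal methods

When only the swap count matters, timing disappears and the constants are small. Delete all one-qubit gates, and all qubits left without gates. Let $J$ be the number of cuts of the remaining circuit. We have $J\le3^nD^{w_\infty}$ in general, and $J\le m+1$ if the two-qubit gates are totally ordered.

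**Theorem 2.** *A mapping with the minimum number of swaps can be found in time*
$$\min(8^n,2^N)\,J\,N^{w_\infty}L^{O(1)}.$$

*Proof.* Drop start times, and let a plan be a sequence of operations that satisfies (P2). Its signature is its cut together with the positions of its live qubits. A complete plan gives a mapping, and conversely; the deleted qubits are placed on unused tokens. Routing one gate at a time shows that a cheapest plan has at most $mN$ operations.

Put
$$A(X)=\{p(q):q\text{ finished}\},\qquad B(Y)=\{p(q):q\text{ fresh}\}.$$
The argument for (P2) in Lemma 2 shows that $X'$ can replace $X$ exactly when $A(X')\cap B(Y)=\varnothing$. The sizes $\alpha,\beta$ of these sets are fixed by the cut, and $\alpha+\beta\le n$. Lemma 4 therefore gives dimension $\binom{\alpha+\beta}{\alpha}\le2^n$.

Run the extension and pruning steps for $mN$ levels, with no filter. The induction in Theorem 1 applies unchanged. There are at most $JN^{w_\infty}$ signatures, which gives the bound with $8^n$. Alternatively, keep one plan for each signature and each set $A(X)$. This gives the bound with $2^N$. ∎

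For comparison, the bound of [11] is
$$O\big(N^{3n+3}mn+(n!)^24^nm^{2n+2}N^{2n+3}\big).$$
Two counts show the reduction in states at benchmark sizes.

- A 14-qubit star on 54 physical qubits has more than $10^{23}$ labelled placements. Theorem 2 keeps at most $54\binom{13}{6}=92{,}664$ plans per cut and level.
- A 26-qubit star on 27 physical qubits has $27!>10^{28}$ labelled placements. The second variant keeps fewer than $2\times10^9$ plans per level, summed over all cuts.

These are counts of states, not timings.

### 4.3. Optimality of the exponents

**Theorem 3.** *Assume ETH. For either objective above, optimal qubit mapping cannot be solved*

1. *in time $2^{o(n)}L^{O(1)}$, even when $w_\infty\le1$ and $b=0$;*
2. *in time $f(n)L^{o(w)}$ for any computable $f$, even when $b=0$.*

*Proof.* We use reductions of the kind in [11]. The interaction graph joins two logical qubits when they share a gate. For either objective, the optimum has no swaps exactly when this graph embeds as a subgraph of the coupling graph, since an embedding achieves depth $D$ with no swaps.

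For part 1, take a connected $n$-vertex graph as the device. Use the chain of gates $(q_1,q_2),\dots,(q_{n-1},q_n)$, which has $w_\infty\le1$ and $b=0$. An embedding is a Hamiltonian path. Under ETH, its existence cannot be decided in time $2^{o(n)}$ [19, 21].

For part 2, use $n=k$ qubits with one gate on every pair. Then $w\le k$ and $b=0$, and an embedding is a $k$-clique. Under ETH, $k$-Clique has no algorithm with running time $f(k)N^{o(k)}$ [20]. This remains true for connected graphs, because components can be treated separately. ∎

## 5. Discussion

The improvement proved here concerns worst-case running time. We have not implemented LWQM and do not claim a measured speed-up over [1, 6, 10]. Its tables can be exponentially large, whereas the formula given to a solver has polynomial size. The memory gain is therefore relative to search over labelled states.

The constant in the exponent of (3) is large. An implementation should first merge plans that have equal signatures and equal sets $A_i$, keeping one of least cost, as Lemma 2 permits. Linear algebra is needed only when a group exceeds $r$ plans.

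LWQM gives no gain when $w$ is close to $n$, as in dense random circuits. Theorem 3 shows that the exponent $O(w)$ cannot be made sublinear on general coupling graphs. It does not exclude better bounds on particular lattices.

## 6. Conclusion

LWQM solves the depth-then-swap problem of OLSQ2 and MLQM exactly, on every coupling graph. Apart from the live qubits, the past and future of an optimal mapping interact only through three disjointness conditions on sets whose sizes are linear in $n$ for bounded $b$. Exploiting this replaces the $N^{\Theta(n)}$ placements by a running time of $2^{O(n)}(ND)^w$ times a polynomial. The dependence on both $n$ and $w$ is optimal under ETH, up to constants in the exponents.
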